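\documentclass[11pt, a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Kr}{\mathcal{K}}
\newcommand{\sx}{\mathsf{x}}
\newcommand{\sy}{\mathsf{y}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Att}{Att}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\dimv}{\underline{dim}}

\title[Universality of Torus Actions on Kronecker Moduli]{Every Quiver Moduli Space Is a Torus Fixed Component of a Kronecker Moduli Space}
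\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the varieties which occur as torus fixed components of coprime Kronecker moduli spaces with four or more arrows: they are precisely the coprime moduli spaces of arbitrary acyclic quivers. For moduli spaces of trees, three arrows suffice. We then realize every projective variety as the orbit space of an intersection of two opposite attractors in a moduli space of the $3$-Kronecker quiver. As an application, the cell decomposition problem for all quiver moduli is equivalent to its equivariant version for the $3$-Kronecker quiver.
\end{abstract}

\maketitle

\section{Introduction}

A decomposition of a moduli space of quiver representations into affine spaces provides finitely many normal forms with free parameters. This is about as much of a classification as one can hope for when the quiver is wild, a point of view which goes back to Kac \cite{Kac:83}. The natural candidates are King's moduli spaces \cite{King:94} of stable representations of an acyclic quiver, for a dimension vector which is coprime for the stability condition. In this article, the term \emph{quiver moduli space} always refers to one of these smooth projective varieties. Schofield \cite{Schofield:01} proved that they are rational, and King and Walter \cite{KW:95} that their cohomology is algebraic. The question whether they have cell decompositions is discussed in Reineke's survey \cite{Reineke:08}. Boos and Franzen \cite[Sect.\ 7]{BF:22} ask whether they at least contain an open affine space.

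The main tool for these questions is the torus which rescales the arrows. Weist \cite{Weist:13} identifies its fixed components with moduli spaces of a covering quiver. The attractors of the fixed points are studied by Kinser and Weist \cite{KW:19}, and Boos and Franzen \cite{BF:22} describe them explicitly. What remains to be understood are the fixed components themselves. The basic test case is the Kronecker quiver $K(m)$ with $m$ arrows. We denote its moduli spaces by $\Kr_m(a,b)$; by work of Dr\'ezet \cite{Drezet:87} they also appear as moduli of sheaves on $\PP^2$. Their fixed components look very special. They belong to bipartite quivers without multiple arrows and of valence at most $m$, and the stability condition takes only two values. Components of positive dimension are known to occur. For instance, the moduli space of an odd number $s$ of points on $\PP^1$ is found in \cite[Sect.\ 8]{BF:22} when $m \geq s$.

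We prove two main results, and both say that the Kronecker quiver is already as complicated as the general case. The first is Theorem \ref{t:components}. For each $m \geq 4$, every quiver moduli space $M^\theta(Q,d)$ is a connected component of the torus fixed locus of $\Kr_m(a,a+r)$. Here $r$ is the total dimension of $d$, and $a$ is any sufficiently large integer prime to $r$. If $Q$ is a tree, possibly with multiple arrows, then $m = 3$ is enough. The second is Theorem \ref{t:attractors}, and concerns the way in which attractors meet. Every projective variety is the space of orbits of a one-parameter subgroup which lead from a fixed point to a fixed component of some $\Kr_3(a,b)$.

The first result has a consequence for the problem we started from. By Theorem \ref{t:cells}, all quiver moduli spaces have cell decompositions if and only if all the spaces $\Kr_3(a,b)$ decompose into cells on which the torus acts linearly. Theorem \ref{t:open} is the analogous statement for the question of Boos and Franzen. We do not decide either problem. We show that both are contained, in full generality, in the torus action for one quiver with two vertices and three arrows.

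The closest precursor of our construction is due to Domokos \cite{Domokos:11}. He passes from an arbitrary quiver to a bipartite one by replacing vertices with arrows and choosing large stability weights at their ends. In the covering quiver of $K(m)$ the weights cannot be chosen. We therefore replace each vertex with a long zigzag and store the stability condition in the lengths of the zigzags. The zigzags are then placed in the covering quiver as the trajectories of particles which meet once for every arrow of $Q$. For the second result we combine an equivariant form of this construction with the Veronese argument by which Reineke \cite{Reineke:13} shows that every projective variety is a quiver Grassmannian.

The article is organized as follows. Sections \ref{s:moduli} and \ref{s:torus} fix notation and recall the theorems of Weist and Bia{\l}ynicki-Birula. The zigzags are introduced in section \ref{s:zigzags} and embedded into the covering quiver in section \ref{s:drawings}. Fixed components are treated in section \ref{s:components}, attractors in section \ref{s:attractors}, and cell decompositions in section \ref{s:cells}.

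\section{Quiver Moduli}\label{s:moduli}

The ground field is $\C$. Varieties are reduced but may be reducible. Let $Q$ be a quiver with vertices $Q_0$ and arrows $Q_1$. A dimension vector is a finitely supported function $d\colon Q_0 \to \Z_{\geq 0}$. We put $|d| = \sum_i d_i$, and we write $e \leq d$ if $e_i \leq d_i$ for all $i$. The support of $d$ is the full subquiver on the vertices with $d_i > 0$. The group $G_d = \prod_i \GL_{d_i}$ acts by change of basis on
$$
	R(Q,d) = \bigoplus_{\alpha\colon i \to j} \Hom(\C^{d_i},\C^{d_j}).
$$

A stability condition for $d$ is a tuple of integers $\theta = (\theta_i)$ with $\theta(d) = 0$, where $\theta(e) = \sum_i \theta_i e_i$. A representation $M$ of dimension vector $d$ is \emph{stable} if $\theta(\dimv N) < 0$ for all subrepresentations $0 \neq N \subsetneq M$. Slope stability with respect to an arbitrary tuple $\theta$, as used in \cite{BF:22}, is stability in this sense for $e \mapsto |d|\theta(e) - \theta(d)|e|$. The stable representations form an open subset $R(Q,d)^\theta$. It has a smooth geometric quotient $M^\theta(Q,d)$, over which it is a principal $G_d/\C^\times$-bundle; see \cite{King:94,Reineke:08}. The quotient is irreducible unless it is empty.

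We say that $d$ is \emph{$\theta$-coprime} if $\theta(e) \neq 0$ for all dimension vectors $e \leq d$ other than $0$ and $d$. The entries of $d$ then have greatest common divisor $1$.

\begin{defn}
A triple $(Q,d,\theta)$ is \emph{admissible} if $Q$ is finite and has no oriented cycles, all $d_i$ are positive, $d$ is $\theta$-coprime, and a stable representation exists. A \emph{quiver moduli space} is a variety isomorphic to $M^\theta(Q,d)$ for an admissible triple.
\end{defn}

For an admissible triple, $Q$ is connected and $M^\theta(Q,d)$ is projective \cite{King:94}. Positivity of the $d_i$ is no restriction, since $Q$ may be replaced with the support of $d$. We call $Q$ a \emph{tree} if its underlying graph is a tree, and a \emph{multitree} if it becomes a tree when parallel arrows are identified.

The Kronecker quiver $K(m)$ has a source $\sx$, a sink $\sy$, and $m$ arrows $\sx \to \sy$, which we number $0,\ldots,m-1$. Let $a$ and $b$ be coprime positive integers. The dimension vector $(a,b)$ is coprime for the stability condition $\kappa = (b,-a)$, and we set
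$$
	\Kr_m(a,b) = M^\kappa(K(m),(a,b)).
$$

\section{Torus Actions and Attractors}\label{s:torus}

Let $S$ be a torus with character lattice $X(S)$, and choose a weight $w_\alpha \in X(S)$ for every arrow of $Q$. Then $S$ acts on $M^\theta(Q,d)$ by $t.M = (w_\alpha(t)M_\alpha)_\alpha$. The covering quiver $Q(w)$ has the vertices $Q_0 \times X(S)$. For every arrow $\alpha\colon i \to j$ of $Q$ and every $\chi \in X(S)$ it has an arrow $(i,\chi) \to (j,\chi+w_\alpha)$. A dimension vector $\beta$ of $Q(w)$ is \emph{compatible} with $d$ if $\sum_\chi \beta_{i,\chi} = d_i$ for all $i$. In this case $\hat\theta_{i,\chi} = \theta_i$ defines a stability condition for $\beta$. The lattice $X(S)$ acts on $Q(w)$ by translations.

\begin{thm}[{\cite[Thm.\ 3.8]{Weist:13}, in the form of \cite[Sect.\ 3]{BF:22}}]\label{t:weist}
Let $(Q,d,\theta)$ be admissible. Forgetting the grading maps each non-empty space $M^{\hat\theta}(Q(w),\beta)$, with $\beta$ compatible with $d$, isomorphically onto a connected component of $M^\theta(Q,d)^S$. Every component is obtained in this way, and it determines $\beta$ up to translation.
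\end{thm}

A compatible $\beta$ is $\hat\theta$-coprime, and $Q(w)$ has no oriented cycles. Hence the fixed components are quiver moduli spaces.

Now let $S$ act on any smooth irreducible projective variety $Y$. A one-parameter subgroup $\lambda$ of $S$ is \emph{generic} if it has the same fixed points as $S$. Such subgroups always exist. For a subset $F$ of the fixed locus of $\lambda$ put
$$
	\Att^+(F) = \{ y \in Y \mid \lim_{t \to 0} \lambda(t).y \in F \}, \qquad
	\Att^-(F) = \{ y \in Y \mid \lim_{t \to \infty} \lambda(t).y \in F \}.
$$

\begin{thm}[{\cite{BB:73,BB:76}}]\label{t:bb}
The fixed components of $\lambda$ are smooth. They can be numbered $F_1,\ldots,F_q$ in such a way that $\Att^+(F_1) \cup \ldots \cup \Att^+(F_l)$ is closed for every $l$. The limit map $\Att^+(F_l) \to F_l$ is a Zariski locally trivial fibration whose fibers are affine spaces.
\end{thm}

\section{Stretching Vertices into Zigzags}\label{s:zigzags}

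Throughout this section $(Q,d,\theta)$ is admissible and $r = |d|$. A stability condition $\eta$ for $d$ is called \emph{equivalent} to $\theta$ if $\eta(e)$ and $\theta(e)$ have the same sign for all dimension vectors $e \leq d$.

Fix an integer $C \geq 1$ and integers $n_i \geq 2C$ for $i \in Q_0$. Let $Z_i$ be the zigzag
$$
	y_{i,0} \longleftarrow x_{i,0} \longrightarrow y_{i,1} \longleftarrow x_{i,1} \longrightarrow \cdots \longleftarrow x_{i,n_i-1} \longrightarrow y_{i,n_i}.
$$
It has $n_i$ sources and $n_i+1$ sinks. Its \emph{core} is the full subquiver on the vertices $x_{i,l}$ and $y_{i,l}$ with $C \leq l \leq n_i - C$. The core is connected.

\begin{defn}
A \emph{stretching} of $Q$ with lengths $(n_i)$ and margin $C$ is a quiver $\Gamma$ of the following form. It consists of the disjoint union of the zigzags $Z_i$ and, for every arrow $\alpha\colon i \to j$ of $Q$, one additional arrow $\tilde\alpha$ from a source in the core of $Z_i$ to a sink in the core of $Z_j$.
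\end{defn}

Let $\beta$ be the dimension vector of $\Gamma$ which has the value $d_i$ on all of $Z_i$. Its entries at the sources and at the sinks add up to
$$
	a = \sum_i d_in_i \qquad \text{and} \qquad b = \sum_i d_i(n_i+1) = a+r,
$$
respectively. Let $\hat\kappa$ be the stability condition for $\beta$ which is $b$ at every source and $-a$ at every sink. The sum of its values over $Z_i$ is
\begin{equation}\label{e:eta}
	\eta_i = bn_i - a(n_i+1) = rn_i - a,
\end{equation}
and $\eta(d) = 0$. For $M \in R(Q,d)$ we define $\tilde M \in R(\Gamma,\beta)$ by placing identity matrices on the arrows of the zigzags and $M_\alpha$ on $\tilde\alpha$.

\begin{prop}\label{p:stretch}
Suppose that $\eta$ is equivalent to $\theta$ and that $C > 2|\eta_i|$ for all $i$. Then $M \mapsto \tilde M$ induces an isomorphism $M^\theta(Q,d) \to M^{\hat\kappa}(\Gamma,\beta)$.
\end{prop}

\begin{proof}
We first show that $\tilde M$ is stable whenever $M$ is. Let $N$ be a subrepresentation of $\tilde M$. For an arrow $\sigma\colon x \to y$ of a zigzag, call $s_\sigma = \dim N_y - \dim N_x$ the \emph{jump} at $\sigma$. It is non-negative because $\tilde M_\sigma$ is injective. Let $e_i$ be the dimension of $N$ at $y_{i,C}$.

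Removing $\sigma$ cuts $Z_i$ into two parts, and we call the one which does not contain $y_{i,C}$ the \emph{far part}. The dimension of $N$ at a vertex $v$ of $Z_i$ equals $e_i + \sum_\sigma \pm s_\sigma$. The sum is over those $\sigma$ whose far part contains $v$, and the sign is positive if the far part contains the target of $\sigma$ and negative if it contains the source. Consequently
\begin{equation}\label{e:flow}
	\hat\kappa(\dimv N) = \eta(e) - \sum_\sigma f_\sigma s_\sigma,
\end{equation}
where $\sigma$ runs through the arrows of all zigzags. Here $f_\sigma$ is the sum of the values of $\hat\kappa$ over the far part if this part contains the source of $\sigma$, and is the negative of that sum otherwise. Counting vertices and using \eqref{e:eta}, we find the following values of $f_\sigma$:
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c}
	 & \sigma\colon x_{i,l} \to y_{i,l} & \sigma\colon x_{i,l} \to y_{i,l+1} \\ \hline
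	0 \leq l < C & r(n_i-l) - \eta_i & r(l+1) \\
	C \leq l < n_i & r(n_i-l) & r(l+1) - \eta_i
\end{array}
$$
Put $h = \max_i |\eta_i|$. The two entries which involve $\eta_i$ are at least $rC - h$, and so is $f_\sigma$ for every arrow of a core. As $C > 2h$, we have $rC - h > rh$. Thus all $f_\sigma$ are positive, and $f_\sigma > rh$ on the cores. On the other hand $\eta(e) \leq h|e| \leq rh$.

If an arrow of a core has a non-zero jump, then \eqref{e:flow} is therefore negative. Otherwise $N$ is constant along each core, and these subspaces form a subrepresentation of $M$ of dimension vector $e$. Since $M$ is stable and $\eta$ is equivalent to $\theta$, we get $\eta(e) \leq 0$, with equality only for $e = 0$ and $e = d$. So \eqref{e:flow} is negative unless $e \in \{0,d\}$ and all jumps vanish, which means $N = 0$ or $N = \tilde M$. Hence $\tilde M$ is stable.

Let $R^\circ \subseteq R(\Gamma,\beta)$ be the open subset on which all arrows of the zigzags are invertible. Let $H \subseteq G_\beta$ be the subgroup of elements which are the identity at each vertex $y_{i,C}$. Embedding $G_d$ diagonally along the zigzags, we have $G_\beta = H \rtimes G_d$. The zigzags are trees, so the map
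$$
	H \times R(Q,d) \to R^\circ, \qquad (g,M) \mapsto g \cdot \tilde M
$$
is an isomorphism. By the first part of the proof, it identifies $H \times R(Q,d)^\theta$ with an invariant open subset of $R(\Gamma,\beta)^{\hat\kappa}$. Passing to quotients by $G_\beta$, we obtain an open embedding $M^\theta(Q,d) \to M^{\hat\kappa}(\Gamma,\beta)$. Its source is non-empty and projective and its target is irreducible, so it is an isomorphism.
\end{proof}

It remains to choose the lengths. The important point is that $\eta$, and with it the required margin, can be kept bounded while the zigzags grow.

\begin{lem}\label{l:lengths}
There is a constant $h = h(Q,d,\theta)$ with the following property. For every integer $a$ there are integers $n_i$ with $\sum_i d_in_i = a$ such that $\eta = (rn_i - a)_i$ is equivalent to $\theta$ and $|\eta_i| \leq h$ for all $i$. In particular $n_i \geq (a-h)/r$.
\end{lem}

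\begin{proof}
Choose $u \in \Z^{Q_0}$ with $u(d) = 1$, and an integer $D$ with $D > \big| ru(e) - |e| \big|$ for all dimension vectors $e \leq d$. Write $a = rL + \rho$ with $0 \leq \rho < r$, and set
$$
	n_i = L + D\theta_i + \rho u_i.
$$
Then $\sum_i d_in_i = a$. The numbers $\eta_i = rD\theta_i + \rho(ru_i - 1)$ depend on $a$ only through $\rho$, so they are bounded. For $e \leq d$ we have
$$
	\eta(e) = rD\theta(e) + \rho\big(ru(e) - |e|\big).
$$
This vanishes for $e = 0$ and $e = d$. For all other $e$ the first summand has absolute value at least $rD$, by coprimality, and the second has absolute value less than $rD$.
\end{proof}

\section{Drawings in the Covering Quiver}\label{s:drawings}

Let $m \geq 3$. Rescaling all arrows of $K(m)$ by the same factor acts trivially on $\Kr_m(a,b)$. We lose nothing by working with the torus $T = (\C^\times)^{m-1}$ which rescales the arrows $1,\ldots,m-1$ and leaves the arrow $0$ alone. We identify its character lattice with $\Xi = \Z \times \Z^{m-2}$ so that the weights of the arrows are
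$$
	w_0 = (0,0), \qquad w_1 = (1,0), \qquad w_{\nu+1} = (1,\eps_\nu) \quad (1 \leq \nu \leq m-2),
$$
where the $\eps_\nu$ are the unit vectors. We think of the first coordinate as time and of the second as position. Put $\Delta = \{0,\eps_1,\ldots,\eps_{m-2}\}$.

A \emph{track} is a sequence of points $P(\tau) = (\tau,p(\tau)) \in \Xi$, defined for all integers $\tau$ up to some final time, such that $p(\tau+1) - p(\tau) \in \Delta$. It describes a particle which, at each step, either rests or moves by a unit vector.

\begin{defn}
Let $\Pi \subseteq \Xi$ be a subgroup such that $\Xi/\Pi$ is torsion-free, and let $(P_i)_{i \in Q_0}$ be a family of tracks whose points $P_i(\tau)$ are pairwise incongruent modulo $\Pi$.
\begin{enumerate}
	\item A \emph{contact} from $i$ to $j$ is a triple $(\chi,\nu,\chi')$ with $\chi \in P_i$, $\chi' \in P_j$ and $1 \leq \nu \leq m-1$ whose \emph{weight} $\chi + w_\nu - \chi'$ lies in $\Pi$. We exclude the triples of weight zero with $i = j$, which are just the steps of the tracks.
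	\item The family is a \emph{drawing of $Q$ modulo $\Pi$} if, for all $i$ and $j$, the contacts from $i$ to $j$ are in bijection with the arrows $i \to j$. We fix such bijections and write $\omega_\alpha \in \Pi$ for the weight of the contact belonging to $\alpha$.
	\item The drawing has \emph{margin} $C$ if none of the last $C$ points of any track takes part in a contact.
\end{enumerate}
\end{defn}

Let us see how contacts of weight zero arise. Consider two disjoint tracks $P$ and $P'$ with positions $p$ and $p'$. Call them \emph{close} at time $\tau$ if both are defined at $\tau$ and $p'(\tau) - p(\tau)$ has maximum norm at most $1$. A contact from $P$ to $P'$ starts at $P(\tau)$ if and only if
$$
	p'(\tau+1) - p(\tau) \in \Delta.
$$
This forces the tracks to be close at time $\tau$, and also at time $\tau+1$ unless $P$ ends at $\tau$.

By an \emph{encounter} of $P$ and $P'$ we mean a pair of times $\tau,\tau+1$ at both of which $p' - p = \eps_1$, such that at the times $\tau-1$ and $\tau+2$ the tracks are defined and not close. A contact during an encounter can only start at time $\tau$. If both particles rest from $\tau$ to $\tau+1$, then $p'(\tau+1) - p(\tau) = \eps_1$ lies in $\Delta$ and $p(\tau+1) - p'(\tau) = -\eps_1$ does not. If both move by $\eps_1$, then these differences are $2\eps_1 \notin \Delta$ and $0 \in \Delta$. This shows the following.

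\begin{lem}\label{l:encounter}
Suppose that two disjoint tracks are close only during encounters. Then the contacts of weight zero between them correspond bijectively to the encounters. With the above notation, the contact goes from $P$ to $P'$ if both particles rest, and from $P'$ to $P$ if both move by $\eps_1$.
\end{lem}

\begin{prop}\label{p:drawings}
Let $Q$ be a finite acyclic quiver and $C \geq 1$. Suppose that $m \geq 4$, or that $m = 3$ and $Q$ is a multitree. Then $Q$ has a drawing modulo $0$ with margin $C$.
\end{prop}

\begin{proof}
In both cases we number the vertices $1,\ldots,q$ and let particle $i$ rest at $4i\eps_1$ up to time $0$. We then prescribe finitely many steps.

Let $m \geq 4$. Moving all particles except $j$ by $\eps_\nu$ changes the relative positions in the same way as moving $j$ by $-\eps_\nu$. So we can move a single particle, relative to the others, by $\pm\eps_1$ or $\pm\eps_2$. We treat the arrows of $Q$ one after the other. For an arrow $i \to j$, we move $j$ by $2\eps_2$, then parallel to $\eps_1$, and then by $-2\eps_2$, so that it arrives at $p_i + 2\eps_1$. On this route it is not close to any other particle. Next we move $j$ to $p_i + \eps_1$, let all particles rest for one step, and take $j$ back along the same route. This creates a single encounter, and by Lemma \ref{l:encounter} a single contact, which goes from $i$ to $j$. After the last arrow, all particles rest for $C$ steps and the tracks end.

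Let $m = 3$. Now the particles live on a line and cannot pass each other. Choose a root of the tree underlying $Q$ and perform a depth-first search. We take the numbering of the vertices to be the order in which the search first reaches them. We treat the vertices $j$ other than the root in the order in which the search leaves them for the last time, and we end the track of $j$ when its treatment is complete.

Let $i$ be the parent of $j$. Every vertex between $i$ and $j$ in the numbering is an earlier child of $i$ or a descendant of one. So when the turn of $j$ comes, the tracks of these vertices have ended, while that of $i$ has not. Thus $j$ is the right-hand neighbor of $i$ among the remaining particles. Divide these into a left block ending with $i$ and a right block beginning with $j$. Moving one block by one step decreases or increases the gap between $i$ and $j$, and preserves the gaps between all other neighbors.

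First we reduce the gap between $i$ and $j$ to $2$. For each arrow between $i$ and $j$ we then carry out three steps. In the first we reduce the gap to $1$. In the second all particles rest if the arrow goes from $i$ to $j$, and all particles move if it goes from $j$ to $i$. In the third we restore the gap to $2$. Finally all particles rest for $C$ steps, and the track of $j$ ends. The track of the root ends together with the last of the others. Apart from the encounters just described, all gaps are at least $2$ at all times. Lemma \ref{l:encounter} shows that we have a drawing of $Q$.
\end{proof}

\section{Fixed Components of Kronecker Moduli}\label{s:components}

We now combine the two preceding sections. The sublattice $\Pi$ will be zero in this section and of rank one in the next.

\begin{prop}\label{p:embedding}
Let $(Q,d,\theta)$ be admissible, let $r = |d|$, and let $h$ be as in Lemma \ref{l:lengths}. Suppose that $Q$ has a drawing modulo $\Pi$ with margin $C > 2h$. Let $S \subseteq T$ be the subtorus with character lattice $\Xi/\Pi$. Then for all sufficiently large $a$ prime to $r$ there is an isomorphism from $M^\theta(Q,d)$ onto a connected component of $\Kr_m(a,a+r)^S$. It is $T$-equivariant if $T$ acts on $M^\theta(Q,d)$ by the weights $\omega_\alpha$.
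\end{prop}

\begin{proof}
Choose lengths $n_i$ for $a$ by Lemma \ref{l:lengths}, and let $\chi_{i,0},\ldots,\chi_{i,n_i}$ be the last $n_i+1$ points of $P_i$ in chronological order. The $n_i$ tend to infinity with $a$, and there are only finitely many contacts. So for large $a$ we have $n_i \geq 2C$, and the contacts involve only points $\chi_{i,l}$ with $C \leq l \leq n_i - C$.

Write $\bar\chi$ for the class of $\chi$ in $\Xi/\Pi$. In the covering quiver of $K(m)$ for the torus $S$, consider the vertices
$$
	x_{i,l} = (\sx,\bar\chi_{i,l}) \quad (0 \leq l < n_i), \qquad
	y_{i,l} = (\sy,\bar\chi_{i,l}) \quad (0 \leq l \leq n_i).
$$
They are pairwise distinct. Let $\Gamma$ be the full subquiver on them. Its arrows above the arrow $0$ of $K(m)$ are the arrows $x_{i,l} \to y_{i,l}$. Its other arrows are the steps of the tracks, which give $x_{i,l} \to y_{i,l+1}$, and the contacts. Hence $\Gamma$ is a stretching of $Q$ with lengths $(n_i)$ and margin $C$.

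The dimension vector $\beta$ of section \ref{s:zigzags} is compatible with $(a,a+r)$, and $\hat\kappa$ is the lift of $\kappa$ to the covering quiver. By Proposition \ref{p:stretch} we have $M^\theta(Q,d) \cong M^{\hat\kappa}(\Gamma,\beta)$. Forgetting the grading preserves stability \cite[Sect.\ 3]{Weist:13}, so $\Kr_m(a,a+r)$ is non-empty. By Theorem \ref{t:weist}, the space $M^{\hat\kappa}(\Gamma,\beta)$ is a component of its $S$-fixed locus.

An element $t \in T$ acts on this component by multiplying each arrow of $\Gamma$ above the arrow $\nu$ by $w_\nu(t)$. Compose this with the change of basis which is the scalar $\chi_{i,l}(t)^{-1}$ at $x_{i,l}$ and at $y_{i,l}$. In total, an arrow above $\nu$ from the point $\chi$ to the point $\chi'$ is multiplied by $(\chi + w_\nu - \chi')(t)$. This factor is $1$ on the zigzags and $\omega_\alpha(t)$ on $\tilde\alpha$, which proves equivariance.
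\end{proof}

Together with Proposition \ref{p:drawings}, this proves our first main result.

\begin{thm}\label{t:components}
Let $(Q,d,\theta)$ be admissible and $r = |d|$. Suppose that $m \geq 4$, or that $m = 3$ and $Q$ is a multitree. Then $M^\theta(Q,d)$ is isomorphic to a connected component of
$$
	\Kr_m(a,a+r)^T
$$
for every sufficiently large $a$ which is prime to $r$.
\end{thm}

The theorem also holds for the fixed locus of a generic one-parameter subgroup of $T$, such as the one with rapidly decreasing weights used in \cite[Sect.\ 8]{BF:22}. Since fixed components are quiver moduli spaces by Theorem \ref{t:weist}, we obtain a complete list.

\begin{cor}
Fix $m \geq 4$. A variety is isomorphic to a connected component of $\Kr_m(a,b)^T$ for some coprime $a$ and $b$ if and only if it is a quiver moduli space.
\end{cor}

\begin{rem}
The quiver $K(4)$ is itself a multitree. So every non-empty $\Kr_4(a,b)$ is a fixed component of a moduli space of $K(3)$, and every quiver moduli space arises from $K(3)$ after two rounds of localization. We do not know whether one round is always enough. Two arrows do not suffice, because the non-empty spaces $\Kr_2(a,b)$ are points and $\PP^1$.
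\end{rem}

\begin{ex}\label{ex:points}
Let $s \geq 5$ be odd. Let $Q$ be the subspace quiver with $s$ sources of dimension $1$ and one sink of dimension $2$. Let $\theta$ be $2$ at the sources and $-s$ at the sink. Then $M^\theta(Q,d)$ is the moduli space of stable configurations of $s$ points on $\PP^1$, and $r = s+2$. Give the length $n+1$ to each source and the length $n$ to the sink. Then $a = rn + s$ is prime to $r$, and \eqref{e:eta} gives $\eta = \theta$. So these configuration spaces are fixed components of $\Kr_3(rn+s,\,r(n+1)+s)$ for large $n$. For $s = 5$ the component is the del Pezzo surface of degree five. Its automorphism group is finite, so no further localization can simplify it.
\end{ex}

\section{Intersections of Attractors}\label{s:attractors}

The attractor of a fixed point is an affine space, for which \cite[Sect.\ 7]{BF:22} gives explicit coordinates. We show that the opposite attractors cut out arbitrary varieties in it. Intersections are given their reduced structure.

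\begin{thm}\label{t:attractors}
Let $Z$ be a non-empty projective variety. There are coprime integers $a$ and $b$, a generic one-parameter subgroup $\lambda$ of $T$, a fixed point $x$ and a fixed component $F$ of $\Kr_3(a,b)$ such that $\lambda$ makes $\Att^+(x) \cap \Att^-(F)$ a principal $\C^\times$-bundle over $Z$. In particular
$$
	\big(\Att^+(x) \cap \Att^-(F)\big)/\C^\times \cong Z.
$$
\end{thm}

We first realize $Z$ for an auxiliary quiver, adapting \cite{Reineke:13}. After a Veronese embedding, $Z$ is the zero set of some quadrics in $\PP^{k-1}$. Regard these quadrics as linear forms on the space of symmetric $k \times k$-matrices, and let $E$ be their common kernel. The second Veronese embedding gives
\begin{equation}\label{e:veronese}
	Z \cong \{ [v] \in \PP(E) \mid \rk v = 1 \}.
\end{equation}
Let $E' \subseteq \C^k$ be the span of all columns of all matrices in $E$.

Let $Q$ have the vertices $0,1,2$, and put $d = (1,\dim E,\dim E')$. The arrows are $g_1,\ldots,g_{d_1}$ and $u$ from $0$ to $1$, and $f_1,\ldots,f_k$ from $1$ to $2$. Let $Q'$ be the quiver obtained by deleting $u$. The dimension vector $d$ is coprime for $\theta = (d_1+d_2,-1,-1)$, and a representation is stable if and only if it is generated by its space at the vertex $0$. We let $\C^\times$ act on $X = M^\theta(Q,d)$ with weight $1$ on $u$ and weight $0$ on the other arrows.

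Define a representation $N$ of $Q'$ on the spaces $(\C,E,E')$ as follows. The arrows $g_l$ send $1$ to the elements of a basis of $E$, and $f_l$ sends a matrix to its $l$-th column. Then $N$ is stable. For $v \in E$ let $N_v$ be the extension of $N$ to $Q$ in which $u$ sends $1$ to $v$. So $(Q,d,\theta)$ is admissible, and $x = [N_0]$ is a fixed point of $X$.

\begin{lem}\label{l:cone}
The map $v \mapsto [N_v]$ is an equivariant isomorphism $E \to \Att^+(x)$. There is a fixed component $F$ of $X$ such that $[N_v] \in \Att^-(F)$ if and only if $\rk v = 1$.
\end{lem}

\begin{proof}
The representations whose restriction to $Q'$ is stable give an invariant open neighborhood of $x$ in $X$, which must contain $\Att^+(x)$. This neighborhood is a vector bundle over $M^\theta(Q',d)$ with fiber coordinate $u$, and $\C^\times$ acts by rescaling the fibers. So $\Att^+(x)$ is the fiber $E$ over $[N]$.

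For $v \in E$ let $U \subseteq N$ be the subrepresentation generated by $v$. Its dimension vector is $(0,1,\rk v)$ if $v \neq 0$, and zero otherwise. Choose a vector space complement of $U$ at each vertex. Apply to $N_{tv}$ the change of basis which is $t^{-1}$ on $U$ and the identity on the complement. Afterwards $u$ sends $1$ to $v$. For the other arrows, the block from the complement to $U$ is multiplied by $t^{-1}$, the block from $U$ to the complement is zero, and the diagonal blocks are unchanged.

As $t \to \infty$ we obtain the representation $(N/U) \oplus U$ of $Q'$, together with the map $u\colon 1 \mapsto v \in U_1$. It is generated at the vertex $0$, so it is stable and represents the limit of $t.[N_v]$. It lifts to the covering quiver by placing $N/U$ in degree $0$ and $U$ in degree $1$. Among the translates of this lift, only one has the vertex $0$ in degree $0$. So by Theorem \ref{t:weist}, two vectors $v$ lead to the same fixed component if and only if they give the same $\dimv U$. We take for $F$ the component belonging to $(0,1,1)$.
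\end{proof}

To transport this action to a Kronecker moduli space, we draw $Q$ on a cylinder and let the arrow $u$ wind around it.

\begin{lem}\label{l:cylinder}
Let $m = 3$ and $C \geq 1$. There are a primitive vector $\pi \in \Xi$ and a drawing of $Q$ modulo $\Z\pi$ with margin $C$ such that $\omega_u = \pi$ and all other weights vanish.
\end{lem}

\begin{proof}
Draw the multitree $Q'$ as in the proof of Proposition \ref{p:drawings}, with root $1$ and with the particles in the order $1,2,0$ from left to right. Instead of ending the tracks $P_1$ and $P_0$, let these two particles rest. After a translation we may assume the following: the track $P_2$ ends before time $-2$; we have $p_1(\tau) = 0$ and $p_0(\tau) = 2$ for $-2 \leq \tau \leq 0$; and all positions up to time $0$ lie in an interval $[-B,B]$. Choose an integer $W > 2B+4$ and put $\pi = (1,W)$. We continue the two remaining tracks for $0 \leq \tau \leq W+C$ by
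$$
	p_0(\tau) = \min(\tau+2,\,W-1), \qquad
	p_1(\tau) = \begin{cases} 0 & \text{if } \tau \leq W-3, \\ 1 & \text{if } \tau \geq W-2, \end{cases}
$$
and end them there. They are not close during this period, so we still have a drawing of $Q'$ modulo $0$.

The contacts of non-zero weight modulo $\Z\pi$ correspond to the contacts of weight zero, in either direction, between a track $P_i$ and a translate $P_j + n\pi$ with $n \geq 1$. At time $\tau$ this translate has the position $p_j(\tau-n) + nW$. All positions of the original tracks lie in $[-B,W-1]$, so no translate with $n \geq 2$ is ever close to one of them.

Let $n = 1$. For $\tau \leq 0$ the original positions are at most $B$ and the translated ones at least $W-B$, so no such pair is close. For $\tau \geq 0$ the tracks $P_2$ and $P_2 + \pi$ have ended. The position of $P_1$ is at most $1$, and that of $P_0 + \pi$ is at least $W+2$. The position of $P_1+\pi$ is $W$ up to time $W-2$ and $W+1$ afterwards. Hence the only pair which is ever close consists of $P_0$ and $P_1+\pi$, and this happens exactly at the times $W-3$ and $W-2$. It is an encounter in which the particles rest at $W-1$ and $W$.

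In particular, the translates are disjoint from the original tracks, so the points of the tracks are pairwise incongruent modulo $\Z\pi$. By Lemma \ref{l:encounter} there is exactly one contact of non-zero weight. It goes from $0$ to $1$ and has weight $\pi$, and it does not involve the last $C$ points of either track.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:attractors}]
Apply Proposition \ref{p:embedding} to the drawing of Lemma \ref{l:cylinder}, with a sufficiently large margin. This identifies $X$ with a connected component of $Y^S$, where $Y = \Kr_3(a,b)$ for suitable coprime $a$ and $b$, and $S = \ker \pi$ has rank one. The torus $T$ acts on $X$ through $\pi\colon T \to \C^\times$ and the action considered above.

Choose a basis $\lambda_0,\lambda_1$ of the cocharacter lattice of $T$ with $\langle \lambda_0,\pi \rangle = 0$ and $\langle \lambda_1,\pi \rangle = 1$. Choose also a $T$-equivariant embedding $Y \subseteq \PP(V)$. For a large integer $D$, the cocharacter $\lambda = D\lambda_0 + \lambda_1$ orders the finitely many weights of $V$ lexicographically, first by $\lambda_0$ and then by $\lambda_1$. In particular it separates them, so $\lambda$ is generic. As $\langle \lambda,\pi \rangle = 1$, it induces the given action on $X$. Since $Y^\lambda = Y^T \subseteq Y^S$, the set $F$ of Lemma \ref{l:cone} is a component of $Y^\lambda$.

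Suppose that both $\lambda$-limits of a point $y \in Y$ lie in $X$. These limits are the components of $y$ of lowest and of highest $\lambda$-weight. As $X$ is connected and fixed by $S$, it lies in the projectivization of a single $\lambda_0$-weight space. So the two extreme components of $y$ have the same $\lambda_0$-weight, and by the choice of $\lambda$ all components of $y$ have this $\lambda_0$-weight. Hence $y \in Y^S$. The closure of its $\lambda$-orbit is a connected subset of $Y^S$ which meets $X$, and therefore $y \in X$.

It follows that $\Att^+(x) \cap \Att^-(F)$ is the same whether it is formed in $Y$ or in $X$. By Lemma \ref{l:cone} it is the set of matrices of rank one in $E$, with $\C^\times$ acting by scalars. Now \eqref{e:veronese} completes the proof.
\end{proof}

\section{Application to Cell Decompositions}\label{s:cells}

A \emph{cell} in a variety is a locally closed subset isomorphic to an affine space. A \emph{cell decomposition} is a finite filtration by closed subsets whose successive differences are cells. If a torus $S$ acts, we call a cell \emph{$S$-linear} if it is invariant and equivariantly isomorphic to a representation of $S$. The attractors of isolated fixed points are examples. The following lemma is a standard consequence of Theorem \ref{t:bb}; we include the proof.

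\begin{lem}\label{l:linear}
Let a torus $S$ act on a smooth irreducible projective variety $Y$, and form attractors with respect to a generic one-parameter subgroup.
\begin{enumerate}
	\item $Y$ has a decomposition into $S$-linear cells if and only if every component of $Y^S$ has a cell decomposition.
	\item For a component $F$ of $Y^S$, the attractor $\Att^+(F)$ contains an open $S$-linear cell if and only if $F$ contains an open cell.
\end{enumerate}
\end{lem}

\begin{proof}
The fixed locus of an $S$-linear cell is a linear subspace. It is thus a cell, and it lies in a single fixed component. This gives the forward implications. For the converse implications it suffices, by Theorem \ref{t:bb}, to show that $\Att^+(U)$ is an $S$-linear cell for every cell $U \subseteq F$.

By Theorem \ref{t:bb}, the variety $\Att^+(U)$ is affine and irreducible, and it is smooth over $U$ of some relative dimension $k$. The one-parameter subgroup gives its coordinate ring a grading $A = \bigoplus_{n \geq 0} A_n$ with $A_0 = \C[U]$. The conormal module $A_+/A_+^2$ is projective of rank $k$ over $A_0$. Its $S$-weight spaces are projective as well, hence free by the Quillen--Suslin theorem \cite{Quillen:76}. Lift bases of the weight spaces to $S$-eigenvectors $z_1,\ldots,z_k \in A_+$. By induction on the degree they generate $A$ over $A_0$, and for dimension reasons they are algebraically independent over $A_0$. So $A = A_0[z_1,\ldots,z_k]$, as required.
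\end{proof}

The next lemma is a form of Weist's principle that iterated localization ends with trees \cite[Sect.\ 3]{Weist:13}.

\begin{lem}\label{l:trees}
If $M^\theta(Q,d)$ has a cell decomposition for every admissible triple in which $Q$ is a tree, then so does every quiver moduli space. The same holds for the property of containing an open cell.
\end{lem}

\begin{proof}
Let $(Q,d,\theta)$ be admissible. We use induction on $|d| - |Q_0| \geq 0$. Let $S = (\C^\times)^{Q_1}$ act with the unit vectors as weights. One of the attractors is open, so by Lemma \ref{l:linear} it is enough to prove either property for the fixed components $M^{\hat\theta}(\Gamma,\beta)$, where $\Gamma \subseteq Q(w)$ is the support of $\beta$.

We have $|\beta| = |d|$, and the projection $\Gamma_0 \to Q_0$ is surjective. If it is not bijective, the induction hypothesis applies. If it is bijective, then $\Gamma$ projects isomorphically onto a subquiver of $Q$. The weights $w_\alpha$ along a cycle of the underlying graph of $\Gamma$ would add up to zero when taken with suitable signs. This is impossible for distinct unit vectors. As $\Gamma$ is connected, it is a tree.
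\end{proof}

\begin{thm}\label{t:cells}
The following statements are equivalent.
\begin{enumerate}
	\item Every quiver moduli space has a cell decomposition.
	\item For all coprime $a$ and $b$, the space $\Kr_3(a,b)$ has a decomposition into $T$-linear cells.
	\item For every $r \geq 1$ there are infinitely many $a$ prime to $r$ such that $\Kr_3(a,a+r)$ has a decomposition into $T$-linear cells.
	\item $M^\theta(Q,d)$ has a cell decomposition for every admissible triple in which $Q$ is a tree of valence at most three, each vertex is a source or a sink, and $\theta$ is constant on the sources and constant on the sinks.
\end{enumerate}
\end{thm}

\begin{proof}
Theorem \ref{t:weist} and Lemma \ref{l:linear} show that (1) implies (2). Clearly (2) implies (3), and (1) implies (4). To deduce (1) from (3) or from (4), we may assume by Lemma \ref{l:trees} that $Q$ is a tree. By Theorem \ref{t:components}, the space $M^\theta(Q,d)$ is a fixed component of $\Kr_3(a,a+|d|)$ for all large $a$ prime to $|d|$. Under (3) it therefore has a cell decomposition by Lemma \ref{l:linear}. Moreover, this component is $M^{\hat\kappa}(\Gamma,\beta)$ for a stretching $\Gamma$ of $Q$ inside the covering quiver of $K(3)$. A stretching of a tree is a tree, so $(\Gamma,\beta,\hat\kappa)$ is a triple as in (4).
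\end{proof}

Using the second part of Lemma \ref{l:linear} and of Lemma \ref{l:trees}, the same argument applies to the question of Boos and Franzen.

\begin{thm}\label{t:open}
Every quiver moduli space contains an open subset isomorphic to an affine space if and only if, for all coprime $a$ and $b$ and a generic one-parameter subgroup of $T$, the attractor $\Att^+(F)$ of each fixed component $F$ of $\Kr_3(a,b)$ contains an open $T$-linear cell.
\end{thm}

\begin{rem}
The cells constructed in \cite{BF:22} are images of affine subspaces of $R(Q,d)$. Cells of this special shape do not exist in general. Take $s = 7$ in Example \ref{ex:points}. The moduli space has dimension $4$, and a tuple $(v_1,\ldots,v_7)$ of vectors in $\C^2$ is stable if and only if all are non-zero and no four are proportional. Suppose that a $4$-dimensional affine subspace consists of stable tuples. On it, each $v_l$ is an affine map which omits $0$, so its image is a point or a line missing the origin. Thus each $v_l$ depends on at most one affine function. As the $v_l$ separate points, four of these functions are independent. A line missing the origin meets all lines through the origin but one. So the four corresponding vectors can be made proportional, a contradiction.
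\end{rem}

\end{document}
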